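# Power-law limits on dephasing in disordered interacting quantum wires

Claude

*Autonomous unpublished manuscript*

**Abstract.** After a quench from a Néel state, the local density of the disordered $t$–$V$ chain fluctuates in time. Simulations indicate that the running variance of these fluctuations decays as $t^{-\zeta}$. A heuristic argument gives $\zeta\approx\alpha(W)\,\xi_{\rm sp}\ln2$, where $\xi_{\rm sp}$ is the noninteracting localization length and $\alpha$ is an undetermined multifractal index. It has remained open whether the power law is a transient that ends in exponential decay. We prove two bounds for the microscopic model. At large disorder $W$, the variance averaged up to time $T$ is at least $T^{-\zeta_*}$ for all large $T$, with $\zeta_*\le W^{-\theta}$ and $\theta>0$. This holds for the ensemble average and for typical long samples, and it does not assume a many-body localized phase. It forces $\alpha(W)$ to vanish at least as a power of $1/W$. At arbitrary disorder, a chain that thermalizes at a finite temperature has a variance that cannot decay faster than $t^{-5}$. Exponential damping is thus excluded in both regimes.

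## I. Introduction

Whether Anderson localization survives interactions [1] is still unsettled for the standard model of the field, the $t$–$V$ chain with random on-site energies. Imbrie's construction of a many-body localized (MBL) phase [2] has recently been amended and extended [3,4]. For regular disorder distributions, these proofs assume limited level attraction and use additional random couplings. One result needs neither ingredient. De Roeck, Giacomin, Huveneers and Prośniak showed that a segment of a strongly disordered chain is localized with a probability that is only exponentially small in its length, and deduced anomalous heat conduction [5]; see also Ref. [6].

Temporal fluctuations after a quench are a sensitive probe of this physics. Assuming local integrals of motion and random phases, Serbyn, Papić and Abanin argued that they decay as a power law in the MBL phase [7]. Their exponent is a localization length times a Rényi entropy density, and they expected exponential relaxation in the ergodic phase. A power law also appears in a weak-interaction treatment [8].

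Nandy, Evers and Bera observed a decay $t^{-\zeta(W)}$ in chains of up to 24 sites, including at disorder below the putative transition [9]. They proposed

$$\zeta\approx\alpha(W)\,\xi_{\rm sp}\ln 2,\qquad 0<\alpha\le1, \tag{1}$$

with $\alpha$ measuring the dynamically active part of Hilbert space. They described the derivation as heuristic and left open a later crossover to exponential decay. Subsequent numerical work related the fluctuations to entanglement growth [10]. We know of no rigorous bound on $\zeta$ for the interacting chain.

Here we give two such bounds, valid at arbitrarily long times. Theorem 1 turns the structure of Eq. (1), a length times an entropy density, into an inequality at strong disorder. It holds even if the infinite chain eventually thermalizes. Theorem 2 shows that thermalization itself rules out exponential decay, at any disorder strength. Both are lower bounds on the fluctuations; we do not prove that the fluctuations decay.

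Several ideas are borrowed. Rare insulating regions are a familiar source of slow dynamics [11], and we take their existence from Ref. [5]. Their logarithmic light cone is standard [12]. The link between thin spectra and slow time-averaged decay goes back to Strichartz and Last [13]. Theorem 2 is a rigorous counterpart of hydrodynamic long-time tails [14,15] and uses a variance bound in the style of Wehr and Aizenman [16].

## II. Model and Methods

We set the hopping and the lattice spacing to one. After a Jordan–Wigner transformation, with $Z_j=2\hat n_j-1$, the open $t$–$V$ chain is

$$H=\sum_{j=1}^{L-1}\Big[-\tfrac12(\sigma_j^+\sigma_{j+1}^-+{\rm h.c.})+\tfrac U4Z_jZ_{j+1}\Big]+\tfrac12\sum_{j=1}^LW_jZ_j . \tag{2}$$

The $W_j$ are independent and uniform on $[-W,W]$, and an overline denotes their average. The particle number $N=\sum_j\hat n_j$ is conserved.

The initial state is $|\Psi\rangle=|1010\cdots\rangle$, and $n_j(t)=\langle\Psi|e^{iHt}\hat n_je^{-iHt}|\Psi\rangle$. Since $H$ and $\Psi$ are real, $n_j$ is even in $t$. For a fixed window $\Delta>0$, let $\langle f\rangle_\Delta(t)=\Delta^{-1}\int_{-\Delta/2}^{\Delta/2}f(t+s)\,ds$. The running variance of Ref. [9] and its mean up to time $T$ are

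$$F(t)=\frac1L\sum_j\langle g_j^2\rangle_\Delta(t),\qquad g_j=n_j-\langle n_j\rangle_\Delta,\qquad \mathcal M(T)=\frac1T\int_0^TF(t)\,dt. \tag{3}$$

Appendix B treats the plain variance within a window.

The Lieb–Robinson bound [17] provides a velocity $v$ such that

$$\|[A(t),A']\|\le C\|A\|\|A'\|\,e^{v|t|/2-d} \tag{4}$$

for operators on single sites or bonds a distance $d$ apart. In particular, $\overline F(t)$ has a limit as $L\to\infty$.

Positive constants $C,c$ may change from line to line. They may depend on fixed parameters such as $W$, $U$ and $\Delta$, but never on a length, a time or the sample.

**Nonresonant blocks.** For an interval $B$, let $H_B$ and $N_B$ contain the terms of $H$ and $N$ supported in $B$. We call $B$ *$q$-nonresonant* if there is a unitary $V$ on $B$ with two properties.

- (a) $V^\dagger H_BV$ and $V^\dagger N_BV$ are diagonal in the occupation basis.
- (b) If $O$ is supported in an interval $I\subset B$, then each of $VOV^\dagger$ and $V^\dagger OV$ is a sum $\sum_{m\ge0}O_m$, with $O_m$ supported within distance $m$ of $I$ and $\|O_m\|\le q^m\|O\|$.

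This event depends only on the potentials in $B$. The one deep input to Theorem 1 is the following.

**Theorem (Ref. [5], Theorem 1).** *On a chain of $b$ sites let*

$$H'=\sum_x\vartheta_xZ_x+\sum_xJ_xZ_xZ_{x+1}+\sum_{I}(\gamma/2)^{|I|}P_I .$$

*Here the $\vartheta_x$ are independent and uniform on $[0,1]$, the $J_x$ are fixed with $|J_x|<1$, and the $P_I$ are fixed Hermitian operators on intervals $I$ with $\|P_I\|\le1$. There are constants $\gamma_0,c_1,c_2>0$ such that, for $\gamma<\gamma_0$ and with probability at least $\exp(-\gamma^{c_2}b)$, the operator $H'$ is diagonalized by a unitary satisfying (b) with $q=\gamma^{c_1}$.*

For $|U|\le W$, the operator $H'=H_B/W+N_B-|B|/2$ has this form, with $\vartheta_x=(W_x+W)/2W$, $J_x=U/4W$ and $\gamma=\sqrt{2/W}$.

Its spectrum is almost surely simple. Indeed, its discriminant is a polynomial in the $\vartheta_x$ that does not vanish at $\vartheta_x=\lambda2^x$ for large $\lambda$. Since $[H',N_B]=0$, any unitary diagonalizing $H'$ then satisfies (a). For large $W$ we conclude that

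$${\rm Prob}(B\text{ is }q\text{-nonresonant})\ge e^{-\mu|B|},\qquad q=(2/W)^{c_1/2},\quad\mu=(2/W)^{c_2/2}. \tag{5}$$

## III. Results

### A. Individual sample: protected fluctuations

For $0<q\le1/10$, define a length $\xi$ and an entropy density $h$ by

$$\xi=\frac1{\ln(1/q)},\qquad h=-\epsilon\ln\epsilon-(1-\epsilon)\ln(1-\epsilon),\qquad\epsilon=3q^2 .$$

To an observation time $T$ we assign the block length

$$b=8r+5,\qquad r=\lceil5\xi\ln T\rceil . \tag{6}$$

**Proposition.** *There are $c,T_0>0$, depending only on $W,U,\Delta,q$, such that the following holds for $T\ge T_0$. If site $j$ is the center of a $q$-nonresonant block of $b$ sites, then*

$$\frac1T\int_0^T\langle g_j^2\rangle_\Delta\,dt\ \ge\ c\,e^{-2hb}. \tag{7}$$

The statement is deterministic. The rest of the chain may have any length and any admissible potentials, and it may act as a bath.

### B. Ensemble averages: bounds on the exponent

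**Theorem 1 (strong disorder).** *There are constants $W_0,\theta>0$ with the following property. Let $W\ge W_0$, $|U|\le W$ and $\Delta>0$. Take $q$ and $\mu$ from Eq. (5), and put*

$$\zeta_*=50\,\xi\,(\mu+2h). \tag{8}$$

*Then $\zeta_*\le W^{-\theta}$. For all $T\ge T_0(W,U,\Delta)$ and all $L\ge\ln T$,*

$$\overline{\mathcal M}(T)\ge T^{-\zeta_*},\qquad{\rm Prob}\big(\mathcal M(T)\ge T^{-\zeta_*}\big)\ge1-\exp\big(-L\,T^{-\zeta_*}\big). \tag{9}$$

*Discussion.* (i) Since $\zeta_*<1$, any bound $\overline F(t)\le Ct^{-\zeta}$ in the infinite chain requires

$$\zeta\le\zeta_*\le W^{-\theta}.$$

There is no crossover to exponential decay, whether or not an MBL phase exists. Early times cannot account for Eq. (9): because $F\le1$, the times $t\le\frac12T^{1-\zeta_*}$ supply at most half of the bound.

(ii) Equation (8) has the structure of Eq. (1). The role of $\alpha\ln2$ is played by the entropy density $h$ of the initial state together with the probability cost $\mu$ of a block.

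The one-particle transfer matrix has norm at most $CW$, so the inverse Lyapunov exponent obeys $\xi_{\rm sp}\ge1/\ln(CW)$. If Eq. (1) is used to define $\alpha$, then

$$\alpha(W)\le C\,W^{-\theta}\ln W ,$$

with $C$ independent of $W$. This proves the strong suppression of $\alpha$ that Ref. [9] inferred from data. It excludes $\zeta\propto\xi_{\rm sp}$ at large $W$.

(iii) The second inequality in Eq. (9) covers typical samples for all $T_0\le T\ll L^{1/\zeta_*}$.

Moreover, by Eq. (4), each $\langle g_j^2\rangle_\Delta$ at fixed $t$ is approximated to any accuracy by a bounded function of finitely many nearby potentials. The law of large numbers then gives $F(t)-\overline F(t)\to0$ in probability as $L\to\infty$. A difference between median and mean at fixed time is therefore a finite-size effect.

**Thermalizing chains.** Let $n_j^{\rm th}$ be the density of the infinite chain in the Gibbs state $\rho\propto e^{-\beta H+\nu N}$, with nonrandom real $\beta$ and $\nu$. Its response to a single potential is measured by

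$$G(w)=\sum_j\Big(\overline{n_j^{\rm th}}\,\Big|_{W_0=w}-\overline{n_j^{\rm th}}\Big),\qquad\chi^2=\frac1{2W}\int_{-W}^WG(w)^2\,dw . \tag{10}$$

Here $W_0$ denotes the potential at site $0$. Appendix A shows that the sum converges uniformly and that $\chi>0$ whenever $\beta\ne0$.

**Theorem 2 (any disorder).** *Let $W>0$, $U$ and $\Delta>0$ be arbitrary. Suppose that in the infinite chain $T^{-1}\int_0^Tn_j\,dt\to n_j^{\rm th}$ in probability for every $j$, for some $\nu$ and some $\beta\ne0$. Then*

$$\limsup_{t\to\infty}\ t^5\,\overline F(t)\ \ge\ \frac{\Delta^4\chi^2}{2048\,v}\ >0 . \tag{11}$$

*Discussion.* The Néel state has energy density $-U/4$, whereas the half-filled infinite-temperature state has energy density zero. So $\beta\neq0$ is the relevant case for an interacting chain.

Exponential damping of $\overline F$ has been regarded as a signature of the ergodic phase [7,9]. Theorem 2 shows that it would instead prove that the densities fail to reach their thermal values.

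The power 5 is probably close to optimal. Heuristically, diffusion leaves a density deviation of order $t^{-1/4}$. Since $g_j$ acts as a second time derivative on slow signals, this gives $\overline F\sim t^{-9/2}$.

## IV. Proof linking dephasing and multifractality

We first prove the Proposition. The idea is that the density at the center of the block is insensitive to the outside and is dominated by at most $e^{2hb}$ frequencies. Such a signal cannot be small on average.

Put the center at $0$, so that $B=[-4r-2,\,4r+2]$. A superscript $B$ denotes evolution with $H_B$ from the Néel state $\Psi_B$ of the block. Write

$$D=V^\dagger H_BV,\qquad A=V^\dagger\hat n_0V,\qquad\psi=V^\dagger\Psi_B .$$

Note that $r$ and $b$ tend to infinity with $T$.

**Step 1: the outside is negligible.** Truncating the series in (b) at $m=r$ causes an error of at most $\eta\|O\|$, with $\eta=2q^{r+1}$. In particular, $A$ is within $\eta$ of an operator $A'$ supported in $[-r,r]$, and $\|A'\|\le2$.

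Write $H_B=\sum_xH_x$, with $H_x$ supported on $\{x,x+1\}\cap B$ and $\|H_x\|\le\Lambda=\frac12+\frac{|U|}4+\frac W2$. Then $D$ is the sum of the diagonal parts of the operators $V^\dagger H_xV$. Taking the real diagonal part increases neither norm nor support. Truncating each term therefore gives a real diagonal operator $D'$ with $\|D-D'\|\le b\Lambda\eta$.

The terms of $D'$ commute and have diameter at most $2r+1$. Hence $e^{iD's}A'e^{-iD's}$ is supported in $[-3r-1,\,3r+1]$. We conjugate with $V$ and truncate once more. This shows that

$$\hat n_0^B(s)=Ve^{iDs}Ae^{-iDs}V^\dagger$$

is within $C(1+|s|)\,b\,q^r$ of an operator supported in $[-4r-1,\,4r+1]$.

Such an operator commutes with the bonds $H_\partial$ that join $B$ to the rest of the chain. Duhamel's formula gives

$$|n_0(t)-n_0^B(t)|\le\Big|\int_0^{t}\|[H_\partial,\hat n_0^B(s)]\|\,ds\Big|\le C(1+|t|)^2\,b\,q^r .$$

By Eq. (6), $T^2\le q^{-2r/5}$. For large $T$ we obtain

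$$\sup_{|t|\le T/2}|g_0(t)-g_0^B(t)|\le C\,b\,q^{3r/5}. \tag{12}$$

**Step 2: few eigenstates carry the Néel state.** The operators $\tau_x=VZ_xV^\dagger$ commute with one another and have eigenvalues $\pm1$. By (a), they also commute with $N_B$.

By (b), $\tau_x$ is within $2q$ of an operator on the single site $x$. Average this statement over conjugation by $e^{i\phi N_B}$. The operator $\tau_x$ is unchanged, and the single-site operator becomes diagonal, so that $\Psi_B$ is one of its eigenvectors. The variance of $\tau_x$ in $\Psi_B$ is therefore at most $4q^2$.

Let $p_x\le\frac12$ be the probability of the less likely value of $\tau_x$. Then $4p_x(1-p_x)\le4q^2$, and hence $p_x\le2q^2$.

Let $K$ count the sites at which $\tau_x$ takes its less likely value. Its mean is at most $2q^2b$. If $|x-y|>2m$, the truncations of $\tau_x$ and $\tau_y$ at distance $m$ have disjoint supports and are uncorrelated in the product state $\Psi_B$. The covariance of $\tau_x$ and $\tau_y$ is then at most $Cq^m$, so ${\rm Var}\,K\le Cb$.

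Let $S$ be the set of eigenstates with $K\le3q^2b=\epsilon b$. The standard bound on binomial sums and Chebyshev's inequality give

$$|S|\le e^{hb},\qquad\sum_{k\notin S}|\psi_k|^2\le C/b . \tag{13}$$

**Step 3: few frequencies carry the signal.** Let $E_k$ be the eigenvalues of $H_B$ and put $\omega_{kl}=E_k-E_l$. Then

$$g_0^B(t)=\sum_{k,l}w_{kl}\,e^{i\omega_{kl}t},\qquad w_{kl}=\psi_k^*A_{kl}\psi_l\Big[1-\frac{\sin(\omega_{kl}\Delta/2)}{\omega_{kl}\Delta/2}\Big].$$

The weight discarded in Eq. (13) is much larger than the bound we seek, so it cannot simply be subtracted. We control the discarded terms in absolute value instead.

Let $|A|$ be the matrix with entries $|A_{kl}|$. By (b), $A=\sum_mA_m$, where $A_m$ acts on at most $2m+1$ sites and $\|A_m\|\le q^m$. A $d\times d$ matrix $X$ obeys $\big\||X|\big\|\le\|X\|_{\rm HS}\le\sqrt d\,\|X\|$, and $|X\otimes1|=|X|\otimes1$. Therefore

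$$\big\||A|\big\|\le\sum_{m\ge0}\sqrt2\,(2q)^m\le3 .$$

The square bracket in $w_{kl}$ has modulus at most 2. Together with Eq. (13), this yields

$$\sum_{k,l}|w_{kl}|\le6,\qquad\sum_{(k,l)\notin S\times S}|w_{kl}|\le12\Big(\sum_{k\notin S}|\psi_k|^2\Big)^{1/2}\le Cb^{-1/2}. \tag{14}$$

The remaining frequencies form the set $\Omega=\{\omega_{kl}:k,l\in S\}$, with $|\Omega|\le e^{2hb}$.

**Step 4: the signal is nonzero.** Since $n_0^B(0)$ is 0 or 1, the difference $n_0^B(t)-n_0^B(0)$ never changes sign. Call its modulus $y(t)$.

The occupation of site 0 can change through either of two bonds, each with amplitude $1/2$. Thus $y(0)=\dot y(0)=0$ and $\ddot y(0)=1$. The third derivative is bounded by the norm of a triple commutator of $H_B$ with $\hat n_0$, which is at most $C\Lambda^3$. Hence $y(t)\ge t^2/4$ on a fixed interval around zero, and $y\ge0$ elsewhere. It follows that

$$|g_0^B(0)|=\langle y\rangle_\Delta(0)\ge c_0>0, \tag{15}$$

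with $c_0$ independent of $b$ and of the sample.

**Step 5: few frequencies imply slow decay.** Put $\lambda=72/c_0$, and let $\Omega'$ be the set of points within $\lambda/T$ of $\Omega$. Define $\Phi=\mathbf 1_{\Omega'}*\mathcal K$, where

$$\mathcal K(\omega)=\frac1{2\pi}\int_{-T/2}^{T/2}\Big(1-\frac{2|t|}T\Big)e^{i\omega t}dt=\frac{4\sin^2(\omega T/4)}{\pi T\omega^2}$$

is the Fejér kernel. It has unit integral, and its weight outside $[-\lambda/T,\lambda/T]$ is at most $3/\lambda$. So $0\le\Phi\le1$ everywhere, and $\Phi\ge1-3/\lambda$ on $\Omega$.

Moreover, $\Phi(\omega)=\int\phi(t)e^{i\omega t}dt$ for a function $\phi$ supported in $[-T/2,T/2]$. By Plancherel's identity,

$$\int|\phi|^2dt=\frac1{2\pi}\int\Phi^2d\omega\le\frac1{2\pi}\int\Phi\,d\omega\le\frac{\lambda\,e^{2hb}}{\pi T}. \tag{16}$$

Equation (14) gives, for large $b$,

$$\Big|\int\phi\,g_0^B\,dt-g_0^B(0)\Big|\le\sum_{k,l}|w_{kl}|\,\big(1-\Phi(\omega_{kl})\big)\le\frac{18}\lambda+Cb^{-1/2}\le\frac{c_0}2 .$$

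By Eq. (15), $|\int\phi\,g_0^B\,dt|\ge c_0/2$. The Cauchy–Schwarz inequality and Eq. (16) now give

$$\Big(\frac1T\int_{-T/2}^{T/2}(g_0^B)^2\,dt\Big)^{1/2}\ge c\,e^{-hb}. \tag{17}$$

For $q\le1/10$ we have $h<0.135$, and so $e^{8h}q^{3/5}<1$. The error in Eq. (12) is then negligible compared with $e^{-hb}$ as $T\to\infty$. Hence Eq. (17) also holds for $g_0$, with a smaller $c$.

Finally, $g_0$ is even, so for $T\ge\Delta$

$$\int_0^T\langle g_0^2\rangle_\Delta\,dt\ge\frac12\int_{-T/2}^{T/2}g_0^2\,dt .$$

This proves the Proposition. ∎

**Proof of Theorem 1.** Take the disorder so large that Eq. (5) applies and $\xi\le1/100$. Since $b\le40\xi\ln T+13$, we have $2b\le\ln T\le L$ for large $T$.

At least $L/2$ sites are centers of blocks of length $b$. Each such block is nonresonant with probability at least $p=e^{-\mu b}$. Equation (7) gives

$$\overline{\mathcal M}(T)\ge c\,e^{-(\mu+2h)b}.$$

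The chain also contains at least $L/2b$ disjoint blocks, and these are independent. By the Chernoff bound, at least $pL/4b$ of them are nonresonant, except with probability $\exp(-pL/16b)$. Outside this exceptional event,

$$\mathcal M(T)\ge\frac cb\,e^{-(\mu+2h)b}.$$

Now $e^{-(\mu+2h)b}\ge c\,T^{-4\zeta_*/5}$. For large $T$, the spare factor $T^{\zeta_*/5}$ absorbs the constants and the factor $1/b$. This proves both inequalities in Eq. (9).

As $q\to0$, $\xi h=O(q^2)$. So $\zeta_*=O(W^{-c_2/2}+W^{-c_1})$, and any $\theta<\min(c_1,c_2/2)$ works once the disorder is large enough. ∎

## V. Proof linking dephasing and charge conservation

We now prove Theorem 2. The thermal profile responds to a single potential with a nonzero net charge. At time $t$, conservation requires a compensating charge within distance $vt$, and this limits how close the profile can be to equilibrium.

The ensemble is invariant under shifts by two sites. For a random profile $f_j$ with this invariance, write

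$$\|f\|^2=\tfrac12\big(\overline{f_0^2}+\overline{f_1^2}\big).$$

Then $\overline F=\langle\|g\|^2\rangle_\Delta$. Introduce the smoothed density

$$m_j(t)=\int\varphi(s)\,n_j(t+s)\,ds,\qquad\varphi(s)=\frac{12}{\Delta^3}\Big(\frac\Delta2-|s|\Big)_+^2 .$$

The kernel has unit integral, and $\varphi''=24\Delta^{-3}\mathbf 1_{|s|<\Delta/2}-24\Delta^{-2}\delta(s)$. This gives the exact relation

$$\ddot m_j=-24\,\Delta^{-2}g_j . \tag{18}$$

**Step 1: small fluctuations imply fast convergence.** If the left side of Eq. (11) is infinite, there is nothing to prove. Otherwise, let $A_0$ be any constant with $\overline F(t)\le A_0t^{-5}$ for all large $t$.

Convexity gives $(s-t)_+\le\langle(\,\cdot-t)_+\rangle_\Delta(s)$. The moving average is a symmetric operation, and $\langle\|g\|\rangle_\Delta\le\overline F^{\,1/2}$. Therefore

$$\int_t^\infty(s-t)\,\|g(s)\|\,ds\le\int_t^\infty(s-t)\,\overline F(s)^{1/2}\,ds\le\frac43\sqrt{A_0/t}.$$

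By Eq. (18), $\dot m$ converges in norm. Its limit is zero because $m$ is bounded. The same estimate then shows that $m$ converges. Since $m$ and $n$ have the same long-time mean, the limit is $n^{\rm th}$. Integrating Eq. (18) twice gives

$$\|m(t)-n^{\rm th}\|\le\frac{32}{\Delta^2}\sqrt{A_0/t}. \tag{19}$$

**Step 2: conservation limits the convergence.** Let $u=G/\chi$. The random variables $u(W_k)$ have mean zero and are orthonormal.

Put $f=m(t)-n^{\rm th}$ and $R=\lceil vt\rceil$. We apply Bessel's inequality to $f_0$ and $f_1$, followed by the Cauchy–Schwarz inequality:

$$\|f\|^2\ge\frac12\sum_{j=0,1}\ \sum_{|k-j|\le R}\Big(\overline{u(W_k)f_j}\Big)^2\ge\frac{X^2}{2R+1}, \tag{20}$$

where

$$X=\frac12\sum_{k=0,1}\ \sum_{|j-k|\le R}\overline{u(W_k)f_j}.$$

Shift invariance was used to exchange the roles of $j$ and $k$.

The thermal profile is translation invariant in distribution. By Eq. (10), its contribution to $X$ tends to $-\overline{uG}=-\chi$ as $R\to\infty$.

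For the contribution of $m(t)$, we use the continuity equation. The sum $\sum_{|j-k|\le R}n_j(t')$ equals a nonrandom initial value plus the time integrals of two boundary currents. Each current operator $\mathcal J$ lies at distance $R$ from site $k$. For $0\le s\le t+\Delta/2$, Duhamel's formula and Eq. (4) give

$$\Big|\frac{\partial}{\partial W_k}\langle\Psi|\mathcal J(s)|\Psi\rangle\Big|\le\int_0^s\|[\hat n_k,\mathcal J(s')]\|\,ds'\le C\,t\,e^{-vt/2}.$$

Since $u(W_k)$ has mean zero, the contribution of $m(t)$ to $X$ is $O(t^2e^{-vt/2})$. Thus $X\to-\chi$, and Eq. (20) yields

$$\liminf_{t\to\infty}\ t\,\|m(t)-n^{\rm th}\|^2\ge\frac{\chi^2}{2v}. \tag{21}$$

Comparing Eqs. (19) and (21) gives $A_0\ge\Delta^4\chi^2/(2048\,v)$, which is Eq. (11). ∎

## VI. Conclusion and Outlook

We have bounded the dephasing of the local density in the microscopic $t$–$V$ chain. At strong disorder, rare nonresonant blocks keep the time-averaged variance above $T^{-\zeta_*}$, where $\zeta_*$ is a length times a small entropy density and vanishes as a power of $1/W$. In a chain that thermalizes at finite temperature, charge conservation prevents a decay faster than $t^{-5}$. Neither regime admits an asymptotic dephasing rate.

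The results have definite limits. Theorem 1 bounds a time average, not $\overline F(t)$ at each instant. Its threshold and its exponent $\theta$ inherit nonexplicit constants from Ref. [5], so it makes no quantitative statement about the disorder strengths simulated in Ref. [9]. Theorem 2 assumes thermalization.

The main open problem is a lower bound on $\zeta$. It would have to use $U\ne0$ in an essential way, and it would decide whether $\alpha$ freezes to zero at finite disorder, as suggested in Ref. [9]. The Néel state hybridizes strongly on a fraction of order $1/W$ of the bonds. On this heuristic ground we expect $\zeta\sim1/(W\ln W)$ and no freezing.

## Appendix A: Response of the thermal density

Let $\langle\cdot\rangle$ denote the Gibbs state $\rho$ of a finite chain. We use two known facts. Both hold at any fixed $\beta$ and $\nu$ for uniformly bounded nearest-neighbor interactions, uniformly in $L$ and without translation invariance.

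1. *Imaginary-time locality* [18]. If $O$ acts on a site or a bond and $|s|\le1$, then $\rho^{-s}O\rho^s$ is within $Ce^{-r}\|O\|$ of an operator supported within distance $r$ of $O$, for every $r\ge0$.
2. *Clustering* (Ref. [19], Theorem 1). Operators whose supports are a distance $d$ apart satisfy $|\langle OO'\rangle-\langle O\rangle\langle O'\rangle|\le C\|O\|\|O'\|e^{-c\sqrt d}$.

**Convergence.** Add a term $\lambda O$ to $H$. The derivative of $\langle O'\rangle$ with respect to $\lambda$ is

$$-\beta\int_0^1\big[\langle\rho^{-s}O\rho^sO'\rangle-\langle O\rangle\langle O'\rangle\big]\,ds. \tag{A1}$$

For site or bond operators at distance $d$, facts 1 and 2 bound this by $Ce^{-c\sqrt d}$.

Applied to a boundary bond, this bound shows that $\langle\hat n_j\rangle$ has an infinite-volume limit $n_j^{\rm th}$. Applied to $O=\hat n_k$, it shows that the series in Eq. (10) converges uniformly and that $G$ is Lipschitz continuous.

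Because $N$ commutes with $\rho$, Eq. (A1) gives $\sum_k\partial\langle N\rangle/\partial W_k=-\beta\,{\rm Var}N$. We average over the uniform potentials, divide by $L$ and use dominated convergence:

$$G(W)-G(-W)=-2W\beta\,\lim_{L\to\infty}\frac{\overline{{\rm Var}N}}{L}. \tag{A2}$$

**Positivity.** It remains to show that ${\rm Var}N\ge cL$. We use a Cramér–Rao argument. Define

$$Y_k=\rho^{-1}\sigma_k^+\rho\,\sigma_k^--\sigma_k^-\sigma_k^+,\qquad Y=\sum_kY_k .$$

Cyclicity of the trace gives $\langle Y_kO\rangle=\langle\sigma_k^-[O,\sigma_k^+]\rangle$ for every $O$.

Taking $O=Y_l^\dagger$ and using fact 1, we find $|\langle Y_kY_l^\dagger\rangle|\le Ce^{-|k-l|}$. Hence $\langle YY^\dagger\rangle\le CL$.

Taking $O=N-\langle N\rangle$, we find $\langle YO\rangle=L-\langle N\rangle$. The Cauchy–Schwarz inequality then gives

$$(L-\langle N\rangle)^2\le CL\,{\rm Var}N .$$

Exchanging $\sigma^+$ and $\sigma^-$ gives $\langle N\rangle^2\le CL\,{\rm Var}N$ in the same way. One of the two left sides is at least $L^2/4$, so ${\rm Var}N\ge cL$.

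For $\beta\ne0$, Eq. (A2) now shows that the continuous function $G$ is not constant. Therefore $\chi>0$.

## Appendix B: The plain window variance

The running variance can also be read as the site average $\tilde F$ of $\tilde F_j=\langle n_j^2\rangle_\Delta-\langle n_j\rangle_\Delta^2$. The quantity $\tilde F_j$ is the integral of $[n_j(t)-n_j(t')]^2/2\Delta^2$ over pairs of times in the window.

Two times at most $\Delta/2$ apart share a set of window positions of measure at least $\Delta/2$. Also, $g_j(t)^2$ is at most the mean of $[n_j(t)-n_j(t')]^2$ over $|t'-t|\le\Delta/2$. For $T\ge\Delta$ it follows that

$$\int_{-T}^T\tilde F_j\,dt\ge\frac14\int_{-T/2}^{T/2}g_j^2\,dt .$$

The Proposition and Theorem 1 therefore hold for $\tilde F$ as well.

For Theorem 2, note that $\int\varphi'=0$, so

$$\dot m_j(t)=-\int\varphi'(s)\,\big[n_j(t+s)-\langle n_j\rangle_\Delta(t)\big]\,ds .$$

Thus $\|\dot m\|^2\le C\,\overline{\tilde F}$. Integrating once and comparing with Eq. (21) gives the stronger conclusion $\limsup_{t\to\infty}t^3\,\overline{\tilde F}(t)>0$.
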